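\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Hardness for VCG-Based Mechanisms\\ with Polynomially Many Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dughmi, Fu and Kleinberg proved that if two-player welfare maximization is APX-hard for a regular class of valuations, then no polynomial-time randomized maximal-in-weighted-range (MIWR) mechanism for a constant number $k$ of players beats the ratio $1/k$ by a constant, unless $\NP\subseteq\Ppoly$. We show, by a uniform reduction that allows polynomially many players, that any such mechanism that beats $r/k$ yields a randomized FPTAS for $r+1$ players. If the mechanism is randomized maximal-in-range, it yields an exact algorithm. Conversely, an exact algorithm for $r$ players achieves $r/k$.

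For submodular valuations we obtain a dichotomy. If a regular class consists of gross substitutes valuations, then VCG runs in polynomial time. If it contains even one other valuation, then unless $\NP=\RP$ the best ratio of a polynomial-time randomized MIWR mechanism is $(1+o(1))/k$ for all $k\le m^{1/2-\delta}$, where $m$ is the number of items. Both the constant $1$ and the exponent $1/2$ are optimal.
\end{abstract}

\section{Introduction}

How much does a valuation class have to depart from the tractable ones before the VCG payment scheme stops being useful? VCG payments make an algorithm truthful when it optimizes welfare exactly over a range fixed in advance~\cite{NR07}. Such an algorithm is called \emph{maximal in range} (MIR). In a combinatorial auction with $k$ players, selling all $m$ items as one bundle is MIR and has approximation ratio $1/k$. One can try to do better by choosing the range at random, or by cancelling each allocation with a probability that depends on the allocation. The second device gives the \emph{maximal in weighted range} (MIWR) mechanisms, which yield a truthful FPTAS for multi-unit auctions~\cite{DD09}.

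Dughmi, Fu and Kleinberg~\cite{DFK09} showed that neither device helps for \emph{regular} classes, those closed under a few natural operations. Their theorem rules out the ratio $1/k+\epsilon$ under three hypotheses: two-player welfare maximization is APX-hard, $k$ is constant, and $\NP\not\subseteq\Ppoly$. This paper weakens all three.

\subsection{Our contributions}

The first theorem applies to every regular class and makes no complexity assumption. Throughout, $k=k(m)$, and conditions involving $m$ are required only for large $m$.

\begin{theorem}\label{thm:general}
Fix a regular class $\C$, an integer $r\ge1$ and $\delta>0$. There is a constant $c>0$ with the following property. If $k\le m^{1/(r+2)-\delta}$ and a polynomial-time randomized MIWR algorithm for $k$ players achieves the ratio $(r+m^{-c})/k$, then welfare maximization for $r+1$ players has a randomized FPTAS. If the algorithm is randomized MIR, then that problem can be solved exactly in randomized polynomial time.
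\end{theorem}

The case $r=1$ implies the main theorem of~\cite{DFK09} under the weaker assumption $\NP\ne\RP$, and for up to $m^{1/3-\delta}$ players. It also replaces APX-hardness by the absence of a randomized FPTAS, and for MIR mechanisms by the hardness of exact optimization. The threshold $r/k$ is sharp. If the $r$-player problem can be solved in polynomial time, then trying every set of $r\le k$ players is a polynomial-time MIR algorithm with ratio $r/k$.

The second theorem reaches $m^{1/2-\delta}$ players and replaces the hardness hypothesis by a condition on a single valuation. A valuation has a \emph{switch} if, at some prices, there are three items on which the demanded bundles show exactly two patterns, and these patterns are complementary (Definition~\ref{def:switch}).

\begin{theorem}\label{thm:switch}
Let $\C$ be a regular class that contains a valuation with a switch, and let $\delta>0$. There is a constant $c>0$ such that the following holds for $k\le m^{1/2-\delta}$, unless $\NP=\RP$.
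\begin{enumerate}
\item If some valuation in $\C$ is not supermodular, no polynomial-time randomized MIWR algorithm achieves the ratio $(1+m^{-c})/k$.
\item In any case, no such algorithm achieves the ratio $(2+m^{-c})/k$.
\end{enumerate}
\end{theorem}

For supermodular valuations the two-player problem is submodular minimization, so $2/k$ is achievable. The theorem therefore determines the optimal ratio for every regular class with a switch. Part 1 covers coverage, matroid-rank-sum, submodular, XOS and subadditive valuations, and it gives a complete answer within the submodular valuations.

\begin{corollary}\label{cor:dichotomy}
Let $\C$ be a regular class of submodular valuations. If all of them are gross substitutes, VCG finds an optimal allocation in polynomial time. Otherwise, unless $\NP=\RP$, for every $\delta>0$ no polynomial-time randomized MIWR algorithm has a ratio better than $(1+o(1))/\min\{k,m^{1/2-\delta}\}$.
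\end{corollary}

The exponent is optimal, since a polynomial-time MIR algorithm achieves $\Omega(1/\sqrt m)$ for subadditive valuations~\cite{DNS10}. The restriction on the mechanism cannot be dropped either: the statement is false for general deterministic truthful mechanisms (Appendix~\ref{app:limits}), and it is false for maximal-in-distributional-range mechanisms~\cite{DRY11}.

Two questions remain open, both for classes that have no switch. We do not know whether Theorem~\ref{thm:general} extends to $k\le m^{1/2-\delta}$ for them, or whether its FPTAS can be made exact for MIWR algorithms.

\subsection{Our techniques}

Shattering arguments show that a good range contains all allocations of some set of items, and they supply this set as advice. We instead use the mechanism to \emph{learn} a distribution on item--player pairs with two properties. First, a long sample from it is almost contained in one allocation of the range. Second, it spreads a noticeable part of its mass over more than $r$ players per item. A sample then gives a hypergraph on the players, with items as edges, in which a random assignment of edges to endpoints is essentially available to the mechanism. An unknown optimal solution can be hidden in such a random assignment.

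To handle weights, we add a large background valuation, which keeps the weight of the output from falling. Whenever the weight rises, we change the background to make the rise permanent. This can happen only a small number of times, and it replaces the induction on $k$ in~\cite{DFK09}.

When $k$ is close to $\sqrt m$, the hypergraph may be so sparse that no two players share more than one item. It still has many short cycles. We route a hard instance along these cycles, using the intermediate players as wires.

\subsection{History of these results}

The shattering method is due to Papadimitriou, Schapira and Singer~\cite{PSS08}, and was brought to auctions in~\cite{MPSS09,BU09,DFK09}; these three papers were merged into~\cite{BDF10}. For deterministic MIR mechanisms and budgeted additive valuations, Buchfuhrer and Umans~\cite{BU09} reached $k\le m^{1/2-\delta}$ assuming $\NP\not\subseteq\Ppoly$. Daniely, Schapira and Shahaf~\cite{DSS15} and Qiu and Weinberg~\cite{QW24} proved further bounds for MIR mechanisms, including nearly tight communication bounds. Dobzinski and Vondr\'ak~\cite{DV12} proved $m^{1/2-\delta}$-hardness for all deterministic truthful mechanisms assuming $\NP\ne\RP$. Their result is for a specially designed submodular class whose descriptions contain circuits, and it does not apply to an arbitrary regular class. To our knowledge, the theorem of~\cite{DFK09,BDF10} has remained the best one for regular classes and for MIWR mechanisms.

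We borrow several ideas. Perfect valuations and their use as a background come from~\cite{DFK09}. The learning step adapts the boosting proof of the dense model theorem~\cite{TTV09}. Short cycles are found with greedy spanners~\cite{ADDJS93}. The use of a switch to copy a bit follows the role of non-delta-matroid relations in Feder's work on bounded fanout~\cite{Fed01}.

\section{Preliminaries}

\subsection{Combinatorial Auctions}

There are items $[m]$ and players $[k]$, where $k$ is polynomially bounded and computable in time polynomial in $m$. Each player has a monotone, normalized, rational-valued valuation. We view an allocation as a set $S$ of \emph{pairs} $(j,i)\in[m]\times[k]$ in which each item occurs at most once. For a profile $v$, we write $v(S)$ for the welfare of $S$, $\OPT(v)$ for the optimal welfare, and $\|v\|=\sum_i v_i([m])$.

An additive profile is a nonnegative vector indexed by pairs. A set or sequence of pairs is identified with the additive profile given by its multiplicities.

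\subsection{Valuation Classes}

Following~\cite{DFK09}, a class $\C$ is \emph{regular} if it contains the valuation that gives value $1$ to a single item, and is closed under nonnegative scaling, relabeling of items, and disjoint union. The disjoint union of valuations on disjoint ground sets is their sum. A regular class contains all additive valuations and is closed under adding worthless items.

\begin{definition}\label{def:switch}
A bundle $A$ is \emph{demanded} at prices $p$ if it maximizes $v(A)-\sum_{j\in A}p_j$. The valuation $v$ has a \emph{switch} if there are rational prices $p\ge0$, a set $T$ of three items, and $X\subseteq T$ such that
\[
\{A\cap T: A\text{ is demanded}\}=\{X,\;T\setminus X\}.
\]
\end{definition}

The prices on $T$ are necessarily positive, since a free item can be added to any demanded bundle. The coverage valuation of the three sets $\{1\},\{2\},\{1,2\}$ has a switch at prices $\frac12,\frac12,1$.

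\subsection{MIR and MIWR}

A \emph{randomized MIWR} algorithm has, for each $m$ and each outcome of its coins, a range of weighted allocations $(w,S)$ with $w\in[0,1]$. On input $v$ it returns a member of the range that maximizes $w\,v(S)$. The mechanism then implements $S$ with probability $w$ and allocates nothing otherwise. The algorithm is \emph{randomized MIR} if all weights are $1$. It achieves the ratio $\alpha$ if $\E[w\,v(S)]\ge\alpha\OPT(v)$ for every $v$.

\subsection{Technical Assumptions}

Valuations are given by descriptions from which values can be computed in polynomial time. The closure operations, including the union of many valuations, can be carried out on descriptions in polynomial time. Randomized algorithms succeed with probability at least $2/3$, and we ignore the exponentially small error in sampling rational distributions with fair coins. Asymptotic notation refers to $m\to\infty$, and $m$ is always large.

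\section{Amplified Hardness for Regular Valuations}\label{sec:shatter}

Fix $r\ge1$ and $0<c\le1/400$. Put $q=r+1$ and $t=\lceil m^c\rceil$, and assume $k\le\sqrt m$.

A \emph{$q$-graph} $G$ is a set of \emph{edges} $(j,Q)$, where $j$ is an item, $Q$ is a set of $q$ players, and different edges have different items. An \emph{orientation} of a set of edges is an allocation that gives each of their items $j$ to a player in the corresponding set $Q$.

\begin{definition}
Fix a constant $s$. An \emph{array} in $G$ consists of $t$ rows with $t^6$ \emph{cells} in each row. The cells are disjoint sets of edges, and they have a common size that is at most $s$. A \emph{selection} $\sigma$ consists of one cell from each row of an array.

A \emph{layout} of $G$ is a family of at least $|G|/t^8$ edge-disjoint arrays, together with a profile $u_\sigma$ from $\C$ for each selection $\sigma$, defined on the items of $\sigma$. We require that each array have an orientation $o^*$ whose restriction to every selection $\sigma$ is optimal for $u_\sigma$.

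A \emph{layout rule} takes any $q$-graph with at least $m/(kt^{125})$ edges and, in time polynomial in $m$, lists the arrays of a layout and computes any requested $u_\sigma$. It may use an auxiliary input of length at most $m$. It need not compute $o^*$.
\end{definition}

The following lemma takes the place of a shattering lemma in both theorems.

\begin{lemma}\label{lem:main}
Let $\A$ be a polynomial-time randomized MIWR algorithm with ratio $(r+1/t)/k$, and fix a layout rule. There is a randomized polynomial-time procedure that lists selections $\sigma$, each with an allocation $S'$, such that with probability at least $2/3$ some entry satisfies
\begin{equation}\label{eq:goal}
u_\sigma(S')\ge\OPT(u_\sigma)-t^{-10}\|u_\sigma\|.
\end{equation}
If $\A$ is randomized MIR, then \eqref{eq:goal} can be replaced by $u_\sigma(S')=\OPT(u_\sigma)$.
\end{lemma}

We prove the lemma in Sections~\ref{sec:perfect}--\ref{sec:plant}. The parameters are
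\[
\gamma=t^{-11},\qquad n=\lfloor\gamma^5m/k\rfloor,\qquad N=\lfloor\gamma^6n\rfloor,\qquad D=n/\gamma,\qquad\lambda=D/N.
\]
Note that $N\ge t^{-122}m/k\ge t^{77}$, and that $1/\gamma$ exceeds every fixed power of $\log m$.

\subsection{Perfect Valuations}\label{sec:perfect}

The procedure consists of independent \emph{trials}. A trial first fixes the coins of $\A$, and with them a range. Let $h(v)$ be the maximum of $w\,v(S)$ over this range; one call to $\A$ computes it. The trial then draws a uniformly random allocation $f$ of all the items. Viewed as an additive profile, $f$ is a \emph{perfect} profile in the sense of~\cite{DFK09}, and $\OPT(f)=m$. Since $\E h(f)\ge(r+1/t)m/k$ and $h(f)\le m$, with probability at least $1/(2tk)$ we have
\begin{equation}\label{eq:rich}
h(f)\ge\Bigl(r+\frac1{2t}\Bigr)\frac mk.
\end{equation}
The trial is abandoned if \eqref{eq:rich} fails.

\paragraph{Phases.}
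The trial maintains an additive profile $\theta$, initially zero. To \emph{pin} a pair is to add $\Lambda=8D/\gamma$ to its coordinate in $\theta$. Each pin starts a new \emph{phase}.

A phase begins by calling $\A$ on $f+\theta$. Let $(w,S)$ be the answer and let $I=S\cap f$. Choose $\lfloor|I|/n\rfloor$ disjoint intervals of $[m]$, each containing exactly $n$ items of $I$. Discard the intervals that contain the item of a pinned pair, and let $U$ be a shortest remaining one. Define:
\begin{itemize}
\item $\mu$, the uniform distribution on the $n$ pairs of $I$ whose items lie in $U$;
\item $b$, the profile $f+\theta$ with the values of the items of $U$ set to zero;
\item $h_0=w\,b(S)$.
\end{itemize}
Then
\begin{equation}\label{eq:base}
h_0\le h(b)\le h(f+\theta)=h_0+wn=h_0+\gamma wD.
\end{equation}
A \emph{probe} is a call on $b+u$, where $u$ is a profile from $\C$ on items of $U$ with $\|u\|\le D$. This input is a disjoint union, so it lies in $\C$. A probe is \emph{heavy} if its answer $(w',S')$ has $w'>(1+\gamma)w$. We will pin a pair only when it belongs to the answer $S'$ of a heavy probe. Such an $S'$ is nonempty because $h_0>0$.

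\begin{claim}\label{cl:phases}
There are fewer than $\gamma^{-2}$ pins. In every phase $w\ge1/k$, the interval $U$ exists, and $r|U|/k\le(1-\frac1{4rt})n$.
\end{claim}

\begin{proof}
We use induction on the phases. The first weight is at least $1/k$ by \eqref{eq:rich}. The answer to a heavy probe satisfies $w'(b(S')+D)\ge h_0$, so by \eqref{eq:base},
\[
w'\cdot(f+\theta)(S')\ge h(f+\theta)-2w'D.
\]
Let $\theta'$ be the result of pinning a pair of $S'$, and let $w''$ be the weight of the next phase. Then
\[
h(f+\theta)+w''\Lambda\ \ge\ h(f+\theta')\ \ge\ h(f+\theta)-2w'D+w'\Lambda.
\]
Hence $w''\ge(1-\gamma/4)w'\ge(1+\gamma/2)w$. Weights are at most $1$, so the number of pins is $O(\gamma^{-1}\log m)<\gamma^{-2}$.

It follows that $\|\theta\|\le8\gamma^{-4}n\le8\gamma m/k$, and so
\[
|I|\ge h(f+\theta)-\|\theta\|\ge\Bigl(r+\frac1{3t}\Bigr)\frac mk.
\]
In particular $|I|/n\ge\gamma^{-5}$, so at least $|I|/n-1-\gamma^{-2}\ge(1-\gamma)|I|/n$ intervals remain. The shortest has length at most $mn/((1-\gamma)|I|)$, which gives the last assertion.
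\end{proof}

\subsection{Learning the Range}

During a phase we maintain a distribution $\nu$ on $U\times[k]$, initially uniform. A function $g:U\times[k]\to[0,1]$ \emph{distinguishes} if $\mu(g)-\nu(g)\ge\gamma$, where $\mu(g)$ and $\nu(g)$ denote expectations. To \emph{update} by such a $g$ is to multiply each $\nu(e)$ by $1+\gamma g(e)$ and renormalize. An update lowers the relative entropy $\mathrm{KL}(\mu\|\nu)$ by
\[
\mu\bigl(\ln(1+\gamma g)\bigr)-\ln\bigl(1+\gamma\nu(g)\bigr)\ge\gamma\mu(g)-\gamma^2/2-\gamma\nu(g)\ge\gamma^2/2.
\]
The relative entropy starts at no more than $\ln(mk)$, so a phase has fewer than $\gamma^{-3}$ updates.

A trial runs for $\gamma^{-6}$ \emph{rounds} in total. Each round has the following steps, with ties broken by index.

\paragraph{Step 1: test whether $\nu$ is spread out.}
Call an item $j$ \emph{crowded} if $\nu(\{j\}\times[k])>\gamma/N$. Let $B$ contain all pairs of the crowded items and the $r$ likeliest pairs of every other item of $U$. If $1-\mathbf 1_B$ distinguishes, update by it and end the round.

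\paragraph{Step 2: sample a $q$-graph.}
For each uncrowded item $j$, sort the players by decreasing $\nu(j,\cdot)$ and cut the list into consecutive groups $Q$ of size $q$, dropping an incomplete last group. Give the edge $(j,Q)$ the mass $q\min_{i\in Q}\nu(j,i)$. The mass of the $a$-th group is at least the total probability of the players ranked $aq,\dots,aq+q-1$. So the edges have total mass at least $1-\nu(B)$.

We can sample from $\nu$ in two stages. With probability equal to its mass, choose an edge $(j,Q)$, and then output $(j,i)$ for a uniform $i\in Q$. With the remaining probability, output a pair from the residual part of $\nu$. Draw $P=(p_1,\dots,p_N)$ independently in this way. Let $G$ consist of the edges chosen, keeping only the first for each item. Conditioned on $G$, the draws induce a uniformly random orientation of $G$.

If $G$ is large enough for the layout rule, apply the rule. Choose a uniformly random array and a uniformly random selection $\sigma$ in it. Let $u$ be $u_\sigma$ scaled to have $\|u\|=D$; if $u_\sigma=0$, then \eqref{eq:goal} is trivial and we take $u=0$. Probe $b+u$ and list the allocation returned. If $\A$ is randomized MIR, call it on $u_\sigma$ instead and list that answer.

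\paragraph{Step 3: compare $\nu$ with $\mu$.}
Draw $P'=(p'_1,\dots,p'_N)$ independently from $\mu$. Let $\omega$ be the power of two with $2w\le\omega<4w$. For $a\in[N]$ and $e\in U\times[k]$, use probes to compute
\[
g_a(e)=\min\Bigl\{1,\ \frac{h(b+\lambda R_a+\lambda e)-h(b+\lambda R_a)}{\lambda\omega}\Bigr\},
\quad\text{where } R_a=(p_1,\dots,p_{a-1},p'_{a+1},\dots,p'_N).
\]
Let $g=\frac1N\sum_a g_a$. If no probe is heavy, the quotients are all at most $1$, so the minimum has no effect.

\paragraph{Step 4: make progress.}
If some probe in this round was heavy, pin a pair from its answer and start a new phase. Otherwise, update by $g$ if it distinguishes.

\medskip
All numbers that arise have polynomially many bits, so a trial takes polynomial time. The next claim holds because $\nu$ depends on the values of $f$ inside $U$ only through a short record.

\begin{claim}\label{cl:typical}
For any fixed coins of $\A$, all but an $e^{-\gamma^2n/2}$ fraction of the profiles $f$ have the following property. Every set $B$ that can arise in Step 1 satisfies $|B\cap f|\le(1+\gamma)(|B|/k+\gamma n)$.
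\end{claim}

\begin{proof}
The \emph{record} at a given moment consists of $U$, $\omega$, the list of pins, and the list of updates made in the current phase. An update is written either as the symbol ``Step 1'' or as the two sequences $P,P'$. The number of possible records is at most
\[
(mk)^{O(\gamma^{-3}N)}\le e^{\gamma^{-4}N/2}\le e^{\gamma^2n/2}.
\]
Any record, together with the restriction of $f$ to the items outside $U$, determines $b$. Applying the listed updates in order then determines $\nu$ and $B$.

Fix a record and this restriction. Then $Z=|B\cap f|$ is a sum of independent indicators, one for each item of $U$, and has mean $|B|/k$. Thus $\E(1+\gamma)^Z\le e^{\gamma|B|/k}$. By Markov's inequality and $\ln(1+\gamma)\ge\gamma/(1+\gamma)$, the stated bound fails with probability at most $e^{-\gamma^2n}$. A union bound over the records finishes the proof.
\end{proof}

From now on, suppose that $f$ satisfies \eqref{eq:rich} and has the property in Claim~\ref{cl:typical}. This happens with probability at least $1/(3tk)$.

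\begin{claim}\label{cl:large}
If a round reaches Step 2, then $|G|\ge N/t^2\ge m/(kt^{125})$ with probability $1-o(1)$.
\end{claim}

\begin{proof}
At most $N/\gamma\le\gamma n$ items are crowded, so $|B|/k\le r|U|/k+\gamma n$. By the last two claims,
\[
\mu(B)\le\frac{|B\cap f|}n\le(1+\gamma)\Bigl(1-\frac1{4rt}+2\gamma\Bigr)\le1-\frac1{5rt}.
\]
Step 1 did not update, so $1-\nu(B)\ge1/(6rt)$. At any time during the sampling, the items already in $G$ have total mass at most $\gamma$. Each draw therefore adds an edge with conditional probability at least $1/(6rt)-\gamma$, and the Chernoff bound applies.
\end{proof}

\subsection{Hiding an Optimal Allocation}\label{sec:plant}

Call a member $(\hat w,\hat S)$ of the range \emph{close} if
\[
\hat w\ge(1-13\gamma)w\qquad\text{and}\qquad\hat w\,b(\hat S)\ge h_0-13\gamma wD.
\]

\begin{claim}\label{cl:round}
Conditioned on the past, each round has probability at least $1/3$ of making a pin, making an update, or listing an entry with the guarantee of Lemma~\ref{lem:main}.
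\end{claim}

\begin{proof}
Assume that Step 1 does not update. Let $F$ be the event that no probe of Step 3 is heavy and $g$ does not distinguish. Outside $F$ the round makes a pin or an update, so we may assume $\Pr[F]\ge1/2$.

\emph{A close allocation contains most of $P$.}
The function $g_a$ is determined by $R_a$. Given $P'$, the terms $g_a(p_a)-\nu(g_a)$ are martingale differences in increasing order of $a$. Given $P$, the terms $g_a(p'_a)-\mu(g_a)$ are martingale differences in decreasing order of $a$. The average of either sequence has variance at most $1/N$, so with probability $1-o(1)$ both averages have absolute value at most $\gamma$. If this holds and $F$ occurs, telescoping gives
\[
h(b+\lambda P')-h(b+\lambda P)=\lambda\omega\sum_a\bigl(g_a(p'_a)-g_a(p_a)\bigr)\le3\gamma\omega D\le12\gamma wD.
\]
Every entry of $P'$ lies in $S$, so $h(b+\lambda P')\ge h_0+wD$. Let $(\hat w,\hat S)$ be the answer to the probe $b+\lambda P$, and let $\xi$ be the fraction of the entries of $P$ that lie outside $\hat S$. Then
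\[
\hat w\,b(\hat S)+\hat w(1-\xi)D\ge h_0+(1-12\gamma)wD.
\]
We have $\hat w\le(1+\gamma)w$ on $F$, and $\hat w\,b(\hat S)\le h_0+\gamma wD$ by \eqref{eq:base}. It follows that $(\hat w,\hat S)$ is close and that $\xi\le14\gamma$.

Call a set of pairs \emph{realized} if some close allocation contains it. By Claim~\ref{cl:large}, with probability $1-o(1)$ there are at least $N/t^{10}$ arrays. At most $14\gamma N$ of them have an oriented edge outside $\hat S$, and $\gamma t^{10}=o(1)$. So with probability at least $1/2-o(1)$, an array is chosen and its random orientation is realized.

\emph{The optimal orientation of $\sigma$ is realized.}
Fix $G$ and the array. Let $s'\le s$ be the size of its cells, and let $\pi$ be the probability that a uniformly random orientation $o$ of the array is realized. A cell \emph{matches} if $o$ and $o^*$ agree on it. The number $Y_i$ of matching cells in row $i$ is binomial with mean $t^6q^{-s'}$. By Chebyshev's inequality and a union bound, all $t$ rows have $Y_i\ge(1-t^{-2})t^6q^{-s'}$, except with probability at most $q^s/t$. Therefore
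\begin{align*}
\Pr_\sigma\bigl[o^*|_\sigma\text{ is realized}\bigr]
&\ge\E_\sigma\Pr_o\bigl[o\text{ is realized}\mid\text{all cells of $\sigma$ match}\bigr]\\
&=\E_o\Bigl[\mathbf 1[o\text{ is realized}]\prod_{i=1}^t\frac{q^{s'}Y_i}{t^6}\Bigr]
\ \ge\ \pi-o(1).
\end{align*}
Averaging over $G$ and the array, $o^*|_\sigma$ is realized with probability at least $1/2-o(1)$.

\emph{The mechanism solves $u_\sigma$.}
Suppose that a close $(\hat w,\hat S)$ contains $o^*|_\sigma$. If $\A$ is randomized MIR, its call on $u_\sigma$ returns an optimal allocation. Otherwise, the answer $(w',S')$ to the probe $b+u$ satisfies
\[
w'b(S')+w'u(S')\ge\hat w\,b(\hat S)+\hat w\OPT(u)\ge h_0+w\OPT(u)-26\gamma wD.
\]
By \eqref{eq:base}, $w'u(S')\ge w\OPT(u)-27\gamma wD$. If the probe is heavy, the round makes a pin. If it is not, then $u(S')\ge\OPT(u)-28\gamma D$, which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
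A trial makes at most $2\gamma^{-5}$ pins and updates, and it runs for $\gamma^{-6}$ rounds. For $f$ as above, Claim~\ref{cl:round} and the Chernoff bound show that it lists a successful entry with probability $1-o(1)$. A trial thus succeeds with probability at least $1/(4tk)$, and $O(tk)$ trials suffice.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $\delta<1/2$ and take $c=\delta/400$. Let $v$ be a $q$-player instance and let $\eta>0$ be the desired accuracy. Choose a polynomially large $m$ for which $t$ exceeds both $q/\eta$ and the length of $v$. Add worthless items so that $v$ has exactly $t$ items.

We give a layout rule whose cells are single edges. The bound on $k$ implies that the given $q$-graph has
\[
|G|\ge m/(kt^{125})\ge k^qm^{\delta}/t^{125}\ge2k^qt^7.
\]
Group the edges by their player set $Q$, and cut each group into arrays of $t^7$ edges. Fewer than $k^qt^7$ edges are left over, so there are at least $|G|/(2t^7)$ arrays.

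For a selection $\sigma$, let $u_\sigma$ be the copy of $v$ whose players are the members of $Q$ in increasing order, and whose $i$-th item is the item selected in row $i$. All other players have value zero. By monotonicity, $v$ has an optimal allocation that assigns every item. It tells us how to orient each row, and this defines $o^*$.

Apply Lemma~\ref{lem:main}, translate the listed allocations back to $v$, and output the best one. Since $\|v\|\le q\OPT(v)$, with probability at least $2/3$ it is $(1-\eta)$-optimal, and optimal in the MIR case.
\end{proof}

\section{Hardness Result for Valuations with a Switch}

We prove part $r$ of Theorem~\ref{thm:switch}, for $r\in\{1,2\}$. Fix a valuation in $\C$ with a switch. If $r=1$, also fix a valuation in $\C$ that is not supermodular. Let $d$ bound the sizes of their ground sets.

\subsection{Gadgets}

A \emph{gadget} is a finite set of \emph{nodes}, each carrying a valuation from $\C$, such that every item belongs to the ground sets of one or two nodes. An item with one node is a \emph{port} and has a nonnegative price. An allocation gives each other item to one of its two nodes, and may take or leave each port. Its \emph{utility} is its total value minus the prices of the ports taken. The \emph{relation} of a gadget is the set of port patterns of its utility-maximizing allocations, where $1$ means taken. Scaling all values and prices by a positive number preserves the relation.

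We \emph{join} gadgets by identifying ports of equal price. Exactly one side receives each identified item, so the utility of the result is the sum of the utilities of the parts plus a constant. Consequently, if the parts have utility-maximizing allocations that fit together, then these combinations are exactly the utility-maximizing allocations of the result. We use this fact throughout.

To \emph{cap} a port is to join it to a one-item node whose value is the port's price. This deletes a coordinate from the relation. A \emph{star} is one node, its \emph{center}, with some of its ports capped.

\paragraph{Stars with two ports.}
Before paying for its ports $x,y\in\{0,1\}$, such a star has best utility $\phi_0+\alpha x+\beta y+\kappa xy$ for some constants. By monotonicity, $\alpha,\beta,\alpha+\kappa,\beta+\kappa\ge0$. Direct substitution gives the following relations.
\[
\begin{array}{l|l|l}
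\text{case}&\text{prices of }(x,y)&\text{relation}\\\hline
\kappa>0&(\alpha+z,\ \beta+\kappa-z),\quad0<z<\kappa&\mathrm{EQ}=\{00,11\}\\
\kappa>0&(\alpha,\ \beta+\kappa)&\mathrm{IMP}=\{00,10,11\}\\
\kappa<0&(\alpha+\kappa/2,\ \beta+\kappa/2)&\mathrm{XOR}=\{01,10\}\\
\kappa<0&(\alpha,\ \beta)&\mathrm{NAND}=\{00,01,10\}
\end{array}
\]
All these prices are positive, except possibly the price of $x$ in IMP.

A star with $\kappa>0$ exists. Take the switch at its defining prices, and cap all items except two that lie both in $X$ or both in $T\setminus X$. The relation is EQ, which forces $\kappa>0$. By varying $z$, we obtain EQ stars whose price ratio is any rational number in some open interval.

If $r=1$, a star with $\kappa<0$ exists too. The non-supermodular valuation has a set $Z$ and items $x,y\notin Z$ with $v(Z+x+y)+v(Z)<v(Z+x)+v(Z+y)$. Cap the items of $Z$ at price zero, and cap all the others except $x,y$ at a prohibitive price.

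\paragraph{Wires and links.}
Call $L$ \emph{admissible} if $L\ge2$ and, when $r=2$, $L$ is odd. An \emph{$L$-wire} is a path of $L-1$ two-port stars, joined end to end, whose two remaining ports have positive prices. A \emph{link} is a path in which $L$-wires alternate with EQ stars, beginning and ending with a wire.

\begin{lemma}\label{lem:link}
For every admissible $L$ and any two positive rational prices, there are links with these port prices that have the relations XOR and NAND.
\end{lemma}

\begin{proof}
Any two ports with positive prices can be joined after scaling one side. Appending an XOR gadget to a port does not change the relation.

We first build $L$-wires with both relations. If $r=1$, start with an XOR or NAND star and append XOR stars. If $r=2$, note that two EQ stars joined together give XOR. Two identical IMP stars joined at their $x$ ports give NAND, with positive prices on the remaining ports. Start with one of these two pairs and append pairs of EQ stars.

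Now consider a block consisting of an EQ star, an XOR wire, a second EQ star, and the same XOR wire. Its relation is XOR. Reverse the second star and the second wire. The price ratios of the wires then cancel, and the price ratio of the block is the quotient of the ratios of the two stars. It can therefore be any rational number in a neighborhood of $1$. Every positive rational is a product of such numbers. So we can append blocks to a wire with the required relation until the price ratio is correct, and then scale.
\end{proof}

In a gadget built with links, call a star \emph{free} if it is not part of a wire.

\begin{lemma}\label{lem:network}
Fix an admissible $L$. Given a graph $H$ with $n_H$ vertices and maximum degree $3$, one can construct in polynomial time a gadget without ports and numbers $K$ and $\eta=\Omega(1/n_H)$ such that the optimal welfare is $K+\eta\,\iota(H)$, where $\iota$ is the independence number. The gadget has $O(n_H)$ nodes with values $O(1)$. It consists of free stars and $L$-wires, and each join between these pieces joins a free star to a wire.
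\end{lemma}

\begin{proof}
Connecting two ports through an XOR link has the same effect on relations as joining them, and by Lemma~\ref{lem:link} their prices need not agree. Connecting an EQ star to a port in this way complements that coordinate.

Capping the items outside $T$ turns the switch into a star whose relation consists of two complementary triples. By complementing coordinates we obtain the relation $\{000,111\}$. Connecting two such gadgets through an EQ star gives a \emph{vertex gadget} with relation $\{0000,1111\}$. We call its two patterns states $0$ and $1$.

Take one vertex gadget for each vertex of $H$. For each edge of $H$, connect unused ports of the two corresponding gadgets by a NAND link. Cap all remaining ports; every vertex has at least one. A link receives the item it shares with a vertex exactly when that vertex is in state $0$. So in the optimal allocations, the sets of vertices in state $0$ are exactly the independent sets of $H$.

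The optimal welfare $K$ is the sum of the maximum utilities of the parts and the prices of the joined items. The parts come from a fixed finite list. Hence $K$ is easy to compute, and every other allocation has welfare at most $K-\eta_0$ for a constant $\eta_0>0$.

Finally, for each vertex, raise the value of one of the caps just added by $\eta=\eta_0/(2n_H)$. In a formerly optimal allocation, this cap receives its item exactly when the vertex is in state $0$. All other allocations still have welfare below $K$. The new optimum is thus $K+\eta\,\iota(H)$.
\end{proof}

\subsection{Embedding the Gadgets}

A \emph{circuit} of length $L$ in a $q$-graph consists of distinct edges $e_1,\dots,e_L$ and players $i_0,\dots,i_{L-1},i_L=i_0$, such that $i_{a-1}$ and $i_a$ are distinct members of $e_a$. Its \emph{root} is $i_0$. A \emph{padded} circuit also has, for each $0\le a<L$, a set of $d$ \emph{spare} edges containing $i_a$. All its $L(d+1)$ edges must be distinct. The next lemma is proved in Appendix~\ref{app:proofs}.

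\begin{lemma}\label{lem:circuit}
For every integer $\ell\ge1$ there is a constant $A$ such that, in any $(r+1)$-graph on $k$ players with more than $Ak^{1+1/\ell}$ edges, one can find in polynomial time a padded circuit of admissible length $L<4\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Suppose that an algorithm achieves $(r+m^{-c})/k$, where $\delta<1/2$ and $c=\delta/400$. We decide whether $\iota(H)\ge a_0$, for a given integer $a_0$ and graph $H$ of maximum degree $3$. This problem is NP-complete~\cite{GJS76}. Choose a polynomially large $m$ with $t\ge n_H^3$, and put $\ell=\lceil1/\delta\rceil$ and $s=4\ell(d+1)$.

\emph{The arrays.}
The layout rule receives a $q$-graph with
\[
|G|\ge m/(kt^{125})\ge km^{\delta}\ge2Ak^{1+1/\ell}.
\]
Applying Lemma~\ref{lem:circuit} repeatedly gives at least $|G|/(2s)$ edge-disjoint padded circuits. These are the cells. Group them by root and length, and cut each group into arrays. There are at most $4\ell k$ groups, so the number of arrays is at least $|G|/(2st^7)-4\ell k\ge|G|/t^8$.

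\emph{The profiles.}
For an array whose circuits have length $L$, take the gadget of Lemma~\ref{lem:network}, and assign a different row to each wire and each free star. Given a selection $\sigma$, place each piece in the cell selected from its row, as follows.
\begin{itemize}
\item The center of a free star is placed at the root.
\item The centers of a wire are placed at $i_1,\dots,i_{L-1}$. The $L$ items along the wire, including the two at its ends, become the items of $e_1,\dots,e_L$.
\item Each capped item becomes the item of its own spare edge containing the player of its center. The cap is placed at another player of that edge.
\end{itemize}
All cells of the array have the same root. So the two nodes that share an item are always placed at different players of that item's edge. In particular, the nodes placed at one player have disjoint ground sets. Let that player's valuation in $u_\sigma$ be their disjoint union, with all other items worthless.

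By monotonicity, $\OPT(u_\sigma)=K+\eta\,\iota(H)$. Fix an optimal allocation of the gadget. It orients the used edges of each cell in a way that depends only on the cell and its row. Orienting the unused edges arbitrarily gives $o^*$, so we have a layout rule.

\emph{The decision.}
Apply Lemma~\ref{lem:main}, and accept if some listed allocation has $u_\sigma(S')>K+\eta(a_0-1)$, where $K$ and $\eta$ are those of its array. This never happens when $\iota(H)<a_0$. When $\iota(H)\ge a_0$, it happens with probability at least $2/3$, because $t^{-10}\|u_\sigma\|=O(t^{-10}n_H)<\eta$. Hence $\NP=\RP$.
\end{proof}

\begin{lemma}\label{lem:gs}
Every submodular valuation that is not gross substitutes has a switch and is not supermodular.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For gross substitutes valuations, welfare can be maximized in polynomial time using value queries; see~\cite{Pae17}. Otherwise, apply Lemma~\ref{lem:gs} and part 1 of Theorem~\ref{thm:switch}. If $k>m^{1/2-\delta}$, first give zero valuations to all but $\lfloor m^{1/2-\delta}\rfloor$ players and discard the items they receive. This yields a randomized MIWR algorithm for the remaining players with the same ratio.
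\end{proof}

\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Let each player in turn remove $4\ell d$ of the remaining edges that contain her, or all of them if there are fewer. A player who lies in a surviving edge then has a full private reserve. These reserves suffice to pad any circuit of surviving edges of length less than $4\ell$.

Order the players within each surviving edge. Scan the edges, viewing each as a graph edge between its first and second players. Set an edge aside unless those already set aside connect its two ends by a path of length at most $2\ell-1$. The edges set aside form a simple graph with no cycle of length at most $2\ell$. By the Moore bound there are at most $k^{1+1/\ell}+k$ of them. If $r=2$, repeat this from scratch on the edges still left, using their first and third players.

For $A=4\ell d+4$, some edge $e$ is left at the end. Its first and second players are connected by a path $W$ of length at most $2\ell-1$. If $r=1$, then $W$ and $e$ form the circuit. If $r=2$, its first and third players are also connected by such a path $W'$, which shares no edge with $W$. We obtain circuits through $e$ of lengths $|W|+1$, $|W'|+1$ and $|W|+|W'|+1$. At least one of these numbers is odd.
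\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gs}]
By~\cite{RGP02}, a submodular valuation $v$ fails to be gross substitutes exactly when there are a set $Z$ and distinct items $x,y,z\notin Z$ for which $v'(Y)=v(Z\cup Y)-v(Z)$ satisfies
\[
v'(xy)+v'(z)>\max\{v'(xz)+v'(y),\ v'(yz)+v'(x)\}.
\]
Put $\Delta_{xy}=v'(x)+v'(y)-v'(xy)\ge0$, and define $\Delta_{xz}$ and $\Delta_{yz}$ in the same way. The inequality says that $\Delta_{xy}<\min\{\Delta_{xz},\Delta_{yz}\}$. In particular $\Delta_{xz}>0$, so $v$ is not supermodular. Choose a rational $\tau$ strictly between $\Delta_{xy}$ and this minimum.

Price $x,y,z$ so that, under $v'$, their utilities as singletons are $\tau$, $\tau$ and $\tau^*=2\tau-\Delta_{xy}>\tau>0$. Then $\{x,y\}$ and $\{z\}$ both have utility $\tau^*$, while $\{x,z\}$ and $\{y,z\}$ have less. By submodularity, $\{x,y,z\}$ also has less. So exactly $\{x,y\}$ and $\{z\}$ are demanded under $v'$, and by monotonicity the three prices are positive. Give the items of $Z$ price zero and all other items a prohibitive price. This is a switch for $v$ on $T=\{x,y,z\}$.
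\end{proof}

\section{Limits of the Results}\label{app:limits}

\paragraph{General truthful mechanisms.}
Let $\C$ be the regular class generated by the coverage valuation of $\{1\},\{2\},\{1,2\}$, with each valuation described by listing its blocks. This class falls under part 1 of Theorem~\ref{thm:switch}. Yet it has a deterministic truthful polynomial-time mechanism with ratio $1/4$ for every $k$.

Offer item $j$ to player $i$ at the price $\max_{i'\ne i}v_{i'}(\{j\})$. Let $W_i$ be the set of items for which $i$ has the highest singleton value, with ties broken by index. By submodularity, some demanded bundle of player $i$ lies inside $W_i$. We can find one block by block. We can also choose it to meet every block that meets $W_i$, since the singletons of $W_i$ have nonnegative utility. Sell her this bundle.

The bundles sold are disjoint. The mechanism is truthful, because each player receives a demanded bundle at prices she cannot influence. Within a block, every singleton is worth at least a quarter of the sum of the singleton values. The welfare is therefore at least $\frac14\sum_j\max_iv_i(\{j\})\ge\OPT/4$.

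\paragraph{Valuations with complements.}
In Theorem~\ref{thm:switch}, a switch cannot be replaced by a mere failure of gross substitutes. Consider the regular class generated by the valuation that has value $1$ for a pair of items and $0$ for each of them alone. This valuation is not gross substitutes. But welfare maximization for the class is a maximum-weight matching problem, so VCG runs in polynomial time for every $k$.

\end{document}
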